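\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Ea}{E_{a,\gamma}}
\newcommand{\Sha}{\mathrm{I\!I\!I}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tr}{tr}

\title{Special values of $L$-functions in an Artin--Schreier family\\
of elliptic curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Griffon proved that, in a certain Artin--Schreier family of elliptic curves over $\F_q(t)$, the logarithm of the special value of the $L$-function is negligible compared with the degree of the $L$-function. We give a short proof, which also yields an asymptotic formula for this logarithm. Discrepancy estimates and smooth cut-offs are replaced by one series with positive coefficients, to which Katz's bound for Kloosterman angles is applied term by term.

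\smallskip
\noindent{\it Math.\ Subj.\ Classification:} 11G05, 11G40, 11L05, 11M38.

\section*{Introduction}

Let $K=\F_q(t)$, where $q$ is a power of an odd prime $p$. The $L$-function of a nonisotrivial elliptic curve $E/K$ is a polynomial $L(E,T)$. Write $b(E)$ for its degree and $\rho(E)$ for its order of vanishing at $T=q^{-1}$. The \emph{special value} $L^\ast(E,1)$ is the value of $L(E,T)/(1-qT)^{\rho(E)}$ at that point. Bounding it from below is the main obstacle to an analogue of the Brauer--Siegel theorem for elliptic curves (see \cite{HP}), since zeros very close to $q^{-1}$ could make it tiny.

For $\gamma\in\F_q^\times$ and $a\geq1$, consider the curve
\begin{equation}\label{eq.model}
\Ea:\quad y^2=x(x+16\gamma)\big(x+\wp_a(t)^2\big),\qquad \wp_a(t)=t^{q^a}-t.
\end{equation}
The main theorem of Griffon's paper \cite{Gri} states that $\log L^\ast(\Ea,1)/\log q^{b(\Ea)}$ tends to $0$ as $a\to\infty$. We reprove it in the following sharper form.

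\begin{itheo}\label{itheo.main}
For all odd $q$, all $\gamma\in\F_q^\times$ and all $a\geq1$, one has
\[
\frac{\log L^\ast(\Ea,1)}{\log\big(q^{b(\Ea)}\big)}=\frac{\log a+O(p)}{3a\log q},
\]
with an absolute implied constant. In particular, this ratio tends to $0$ as $a\to\infty$.
\end{itheo}

This contains the quantitative bounds proved in \cite[\S6]{Gri}; see Remark~\ref{rema.compare}, which also corrects a misprint there. Pries and Ulmer \cite{PU} proved the Birch and Swinnerton-Dyer (BSD) conjecture for $\Ea$. As in \cite{Gri}, one therefore gets a relation between the Tate--Shafarevich group, the regulator and the exponential differential height.

\begin{itheo}\label{itheo.BS}
For all $\gamma\in\F_q^\times$ and $a\geq 1$, one has
\[
\frac{\log\big(|\Sha(\Ea)|\cdot\Reg(\Ea)\big)}{\log H(\Ea)}=1+\frac{\log a+O_q(1)}{a\log q}.
\]
\end{itheo}

Results of this kind were first obtained for Kummer families \cite{HP,GriH}, for which Ulmer later found an algebraic approach \cite{UlmBS}. For the curves \eqref{eq.model}, Griffon computes the $L$-function and reduces the problem to a sum of terms $\log\sin^2\theta_v$, where the $\theta_v$ are angles of Kloosterman sums. He deduces a Sato--Tate law for the $\theta_v$ from a twisted form \cite{FL} of an estimate of Katz \cite{Katz}, and makes it effective through inequalities of Erd\H{o}s--Tur\'an and Koksma type. He then keeps the angles away from $0$ and $\pi$ by means of heights and Liouville's inequality, and approximates $\log\sin^2$ by smooth functions. Griffon and de Wit \cite{GdW} use the same scheme for another family. Effective Sato--Tate laws for such angles have since been proved in greater generality in \cite{FLLX}.

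We keep Griffon's reduction, and his idea of pairing Katz's estimate with a diophantine lower bound on the angles. The simplification is that no distribution theorem is needed in between. Katz's estimate concerns the functions $U_k(\theta)=\sin((k+1)\theta)/\sin\theta$, and its right-hand side is proportional to $U_k(0)$. For $0<r<1$, the function $-\log|1-r\e^{2i\theta}|^2$ is a constant plus a combination of the $U_{2n}$ with \emph{positive} coefficients. The error terms therefore add up to essentially the value of this function at $\theta=0$, which grows only logarithmically as $r\to1$. So we may take $r$ close enough to $1$ that $|1-r\e^{2i\theta}|^2\leq4\sin^2\theta$ at every Kloosterman angle. Moreover, $-\log\sin^2$ is nonnegative, so we may enlarge the sum to run over all Kloosterman angles. This makes the twisted estimate unnecessary.

Introducing the parameter $r$ is just Abel summation. The combination of quantitative equidistribution with a diophantine bound at a logarithmic singularity is also familiar from other settings, such as \cite{BIR}. No novelty is claimed for either device.

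Section~\ref{sec.family} describes the reductions of $\Ea$. Section~\ref{sec.kloos} states the theorems of Weil and Katz on Kloosterman sums, and bounds the angles by taking a norm. These two theorems are the only substantial results quoted in the proof of Theorem~\ref{itheo.main}. Both are also inputs to \cite{Gri}, and no result of \cite{Gri} is assumed. In section~\ref{sec.L} we rederive Griffon's formula for the $L$-function by a shorter computation. Theorems~\ref{itheo.main} and~\ref{itheo.BS} are proved in sections~\ref{sec.bounds} and~\ref{sec.BS}. Implied constants are absolute unless a subscript says otherwise.

\numberwithin{equation}{section}

\section{The curves $\Ea$}\label{sec.family}

The roots $0$ and $-16\gamma$ of the cubic in \eqref{eq.model} remain distinct at every finite place. The reduction there is thus smooth or nodal, so the equation is minimal. At $\infty$, rescaling $(x,y)$ by $(\wp_a^2,\wp_a^3)$ gives
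\begin{equation}\label{eq.infty}
y^2=x\big(x+16\gamma\wp_a(t)^{-2}\big)(x+1).
\end{equation}
This reduces to the split nodal cubic $y^2=x^2(x+1)$, so it is minimal at $\infty$.

Let $F$ be a finite extension of $\F_q$, and let $\lambda$ be its quadratic character, with $\lambda(0)=0$. Put
\[
A_F(z)=-\sum_{x\in F}\lambda\big(x(x+16\gamma)(x+z^2)\big)\qquad(z\in F).
\]
The reduction of $\Ea$ at $\tau\in F$ has $|F|+1-A_F(\wp_a(\tau))$ points over $F$, so its trace of Frobenius is $A_F(\wp_a(\tau))$. The trace at $\infty$ is $1$. Taking the logarithm of the Euler product that defines the $L$-function (see \cite[Lect.~1, \S9]{UlmPC}) therefore gives
\begin{equation}\label{eq.logL}
\log L(\Ea,T)=\sum_{n\geq1}S_n\frac{T^n}{n},\qquad
S_n=1+\sum_{\tau\in\F_{q^n}}A_{\F_{q^n}}\big(\wp_a(\tau)\big).
\end{equation}

\section{Kloosterman sums and their angles}\label{sec.kloos}

\subsection{The theorems of Weil and Katz}

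Let $F$ be a field of characteristic $p$ with $Q$ elements. Set $\zeta=\e^{2\pi i/p}$ and $\psi(x)=\zeta^{\tr_{F/\F_p}(x)}$, so that $\psi(x^p)=\psi(x)$. For $\alpha\in F^\times$, define
\[
\Kl_F(\alpha)=-\sum_{x\in F^\times}\psi(x+\alpha/x).
\]

\begin{theo}[Weil; see {\cite[Chap.~5, \S5]{LN}}]\label{theo.weil}
There is a unique $\theta_F(\alpha)\in[0,\pi]$ such that, for every $m\geq1$, the extension $F'/F$ of degree $m$ satisfies $\Kl_{F'}(\alpha)=2Q^{m/2}\cos\big(m\theta_F(\alpha)\big)$.
\end{theo}

Write $U_k(\theta)=\sum_{j=0}^k\e^{i(k-2j)\theta}=\sin((k+1)\theta)/\sin\theta$. Note that $|U_k(\theta)|\leq U_k(0)=k+1$.

\begin{theo}[Katz {\cite[\S3.6 and Chap.~13]{Katz}}]\label{theo.katz}
For every $k\geq1$,
\[
\bigg|\sum_{\alpha\in F^\times}U_k\big(\theta_F(\alpha)\big)\bigg|\leq\frac{k+1}{2}\,Q^{1/2}.
\]
\end{theo}

This statement is also the case of the trivial character in \cite[Lemma~4]{FL}.

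\subsection{Small angles}

The next lemma plays the role of \cite[Thm.~4.1]{Gri}. The congruence used in its proof is classical.

\begin{lemm}\label{lemm.gap}
For all $\alpha\in F^\times$, one has $\sin^2\theta_F(\alpha)\geq Q^{-2p}$.
\end{lemm}

\begin{proof}
The number $D=4Q-\Kl_F(\alpha)^2=4Q\sin^2\theta_F(\alpha)$ is an integer of the field $\Q(\zeta+\zeta^{-1})$, which has degree $(p-1)/2$. Modulo the prime $1-\zeta$ of $\Z[\zeta]$ we have $\Kl_F(\alpha)\equiv1-Q\equiv1$. Hence $D\equiv-1$, and $D\neq0$. The automorphism $\zeta\mapsto\zeta^c$ sends $\Kl_F(\alpha)$ to $\Kl_F(c^2\alpha)$, so all conjugates of $D/4Q$ lie in $(0,1]$. The norm of $D$ is then a positive integer, and
\[
\sin^2\theta_F(\alpha)\geq\mathrm{Norm}(D/4Q)\geq(4Q)^{-(p-1)/2}\geq Q^{-2p}.\qedhere
\]
\end{proof}

\subsection{The angles $\theta_v$}

Let $P_q(a)$ be the set of orbits of $\beta\mapsto\beta^q$ on $\F_{q^a}^\times$. These correspond to the places $v\neq0,\infty$ of $K$ of degree dividing $a$. For an orbit $v$ with $d_v$ elements, pick $\beta\in v$ and put
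\[
\theta_v=\theta_{\F_{q^{d_v}}}(\gamma\beta^2).
\]
The choice of $\beta$ is immaterial, because $\gamma^q=\gamma$ and $\Kl_F(\alpha^q)=\Kl_F(\alpha)$.

The $d_v$ add up to $q^a-1$, and those with $d_v<a$ add up to at most $\sum_{1\leq d\leq a/2}q^d\leq2q^{a/2}$. Consequently
\begin{equation}\label{eq.count}
|P_q(a)|=\frac{q^a}{a}+O(q^{a/2}),\qquad
\sum_{v\in P_q(a)}\log d_v=\frac{q^a}{a}\log a+O(q^{a/2}).
\end{equation}
We shall also use that $q^{a/2}\leq q^a/a$, which holds since $q\geq3$.

\section{The $L$-function}\label{sec.L}

\begin{theo}[Griffon]\label{theo.L}
For all $\gamma\in\F_q^\times$ and $a\geq1$,
\[
L(\Ea,T)=\prod_{v\in P_q(a)}\big(1-(qT)^{d_v}\big)\big(1-\e^{2i\theta_v}(qT)^{d_v}\big)\big(1-\e^{-2i\theta_v}(qT)^{d_v}\big).
\]
\end{theo}

\subsection{The Fourier transform of $A_F$}

The following identity is \cite[Prop.~3.3]{Gri}. We obtain it by counting points on the curve from which Pries and Ulmer construct the family.

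\begin{lemm}\label{lemm.fourier}
Let $F/\F_q$ be an extension with $Q$ elements, and put $\widehat A_F(\beta)=\sum_{z\in F}A_F(z)\psi(\beta z)$. Then $\widehat A_F(0)=-1$, and $\widehat A_F(\beta)=Q-\Kl_F(\gamma\beta^2)^2$ for $\beta\in F^\times$.
\end{lemm}

\begin{proof}
Let $N(z)$ count the pairs $(s,s')\in(F^\times)^2$ with $s+\gamma/s+s'+\gamma/s'=z$, and let $\delta$ be the indicator function of $\{0\}$. On writing $s'=us$, the equation becomes
\[
(1+u)s^2-zs+\gamma(1+u)/u=0.
\]
Its discriminant is $z^2+h(u)$, where $h(u)=-4\gamma(1+u)^2/u$. For $u\neq-1$ it has $1+\lambda(z^2+h(u))$ solutions $s\in F^\times$. For $u=-1$ it has $(Q-1)\delta(z)$ such solutions, which is the same expression plus $Q\delta(z)-2$. Thus
\[
N(z)=Q-3+Q\delta(z)+\sum_{u\in F^\times}\lambda\big(z^2+h(u)\big).
\]
Given $x\in F$, the equation $h(u)=x$ reads $4\gamma u^2+(8\gamma+x)u+4\gamma=0$, and so has $1+\lambda(x(x+16\gamma))$ solutions $u\in F^\times$. Since $\sum_x\lambda(z^2+x)=0$, we get
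\[
N(z)=Q-3+Q\delta(z)-A_F(z).
\]
Multiply by $\psi(\beta z)$ and sum over $z$. The left-hand side becomes $\big(\sum_{s\neq0}\psi(\beta s+\beta\gamma/s)\big)^2$. For $\beta\neq0$ this gives $\Kl_F(\gamma\beta^2)^2=Q-\widehat A_F(\beta)$. For $\beta=0$ it gives $(Q-1)^2=Q^2-2Q-\widehat A_F(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo.L}}

Let $F=\F_{q^n}$. For $\beta,\tau\in F$ we have $\psi(-\beta\wp_a(\tau))=\psi\big((\beta^{q^a}-\beta)\tau^{q^a}\big)$. The average of this over $\tau\in F$ is $1$ if $\beta\in\F_{q^a}$, and $0$ otherwise. By Fourier inversion and Lemma~\ref{lemm.fourier},
\[
S_n=1+\sum_{\beta\in F\cap\F_{q^a}}\widehat A_F(\beta)
=\sum_{\beta\in F^\times\cap\F_{q^a}}\big(q^n-\Kl_F(\gamma\beta^2)^2\big).
\]
An orbit $v\in P_q(a)$ lies in $F$ exactly when $n=md_v$ for an integer $m$. By Theorem~\ref{theo.weil}, each of its $d_v$ elements then contributes $q^n(1-4\cos^2m\theta_v)=-q^n(1+\e^{2im\theta_v}+\e^{-2im\theta_v})$. So \eqref{eq.logL} becomes
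\[
\log L(\Ea,T)=-\sum_{v\in P_q(a)}\sum_{m\geq1}\big(1+\e^{2im\theta_v}+\e^{-2im\theta_v}\big)\frac{(qT)^{md_v}}{m},
\]
which is the logarithm of the stated product. \qed

\subsection{Degree and special value}

Lemma~\ref{lemm.gap} shows that $|1-\e^{2i\theta_v}|^2=4\sin^2\theta_v$ is nonzero. Each $v$ thus contributes a simple zero at $T=q^{-1}$, and
\begin{equation}\label{eq.spval}
b(\Ea)=3(q^a-1),\qquad L^\ast(\Ea,1)=\prod_{v\in P_q(a)}4d_v\sin^2\theta_v.
\end{equation}

\section{The size of the special value}\label{sec.bounds}

\subsection{A logarithmic sum over Kloosterman angles}

\begin{prop}\label{prop.key}
For every finite field $F$ of odd characteristic $p$, with $Q$ elements,
\[
\sum_{\alpha\in F^\times}\log\big(4\sin^2\theta_F(\alpha)\big)=Q+O\big(p\,Q^{1/2}\log Q\big).
\]
\end{prop}

\begin{proof}
Put $r=1-Q^{-2p}$. Since $2\cos2n\theta=U_{2n}(\theta)-U_{2n-2}(\theta)$, we have absolutely convergent expansions
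\begin{equation}\label{eq.series}
r-\log|1-r\e^{2i\theta}|^2=r+\sum_{n\geq1}\frac{r^n}{n}\,2\cos2n\theta=\sum_{n\geq1}c_nU_{2n}(\theta),
\qquad c_n=\frac{r^n}{n}-\frac{r^{n+1}}{n+1}>0.
\end{equation}
Taking $\theta=0$ shows that $\sum_{n\geq1}(2n+1)c_n=r+4p\log Q$. Now sum \eqref{eq.series} over the angles $\theta_F(\alpha)$ and apply Theorem~\ref{theo.katz} to each term:
\begin{equation}\label{eq.abel}
\bigg|\,r(Q-1)-\sum_{\alpha\in F^\times}\log\big|1-r\e^{2i\theta_F(\alpha)}\big|^2\bigg|
\leq\frac{Q^{1/2}}{2}\sum_{n\geq1}(2n+1)c_n=\frac{Q^{1/2}}{2}\,(r+4p\log Q).
\end{equation}
For $\theta=\theta_F(\alpha)$, Lemma~\ref{lemm.gap} says that $\sin^2\theta\geq1-r$. Hence
\[
\frac{|1-r\e^{2i\theta}|^2}{4\sin^2\theta}=r+\frac{(1-r)^2}{4\sin^2\theta}\in[r,1].
\]
The sum over $\alpha$ in \eqref{eq.abel} therefore differs from the one in the statement by at most $Q|\log r|=O(1)$. As $r(Q-1)=Q+O(1)$, the result follows.
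\end{proof}

\subsection{Proof of Theorem \ref{itheo.main}}

Let $w(\theta)=-\log\sin^2\theta$, a nonnegative function. By \eqref{eq.spval} and \eqref{eq.count},
\[
\log L^\ast(\Ea,1)=\frac{q^a}{a}\big(\log a+O(1)\big)-\sum_{v\in P_q(a)}w(\theta_v).
\]
Fix a divisor $d$ of $a$ and let $F=\F_{q^d}$. The orbits with $d_v=d$ are disjoint $d$-element subsets of $F^\times$, and the map $\beta\mapsto\gamma\beta^2$ is at most two-to-one. Since $w\geq0$, Proposition~\ref{prop.key} gives
\[
0\leq\sum_{d_v=d}w(\theta_v)\leq\frac2d\sum_{\alpha\in F^\times}w\big(\theta_F(\alpha)\big)\ll p\,\frac{q^d}{d}.
\]
We sum over $d$, using $\sum_{d\mid a}q^d/d\leq q^a/a+2q^{a/2}\leq3q^a/a$, and obtain
\begin{equation}\label{eq.final}
\log L^\ast(\Ea,1)=\frac{q^a}{a}\big(\log a+O(p)\big).
\end{equation}
Dividing by $\log q^{b(\Ea)}=3(q^a-1)\log q$ completes the proof. \qed

\begin{rema}\label{rema.compare}
Write $b=b(\Ea)$, so that $\log b\asymp a\log q$. Theorem~\ref{itheo.main} gives
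\[
-\frac{C_1}{\log b}\leq\frac{\log L^\ast(\Ea,1)}{\log(q^{b})}\leq C_2\,\frac{\log\log b}{\log b},
\]
with $C_1,C_2>0$ depending only on $p$. The lower bound is that of \cite[Thm.~6.1]{Gri}. In the arXiv version, the upper bound of that theorem is printed as $C_2(\log b)/b$, whereas the argument given there yields $O_q((\log a)/a)$, in agreement with ours. By Theorem~\ref{itheo.main}, $(\log a)/a$ is the true order of magnitude, so the bound cannot hold as printed.
\end{rema}

\begin{rema}
If one also admits the twisted estimate used in \cite{Gri}, the same argument determines the next term in \eqref{eq.final}. By \cite[Lemma~4]{FL}, Theorem~\ref{theo.katz} remains true with a factor $\lambda(\alpha)$ inserted in the sum. The equation $\gamma\beta^2=\alpha$ has $1+\lambda(\gamma)\lambda(\alpha)$ solutions, so $\big|\sum_{\beta\in F^\times}U_k(\theta_F(\gamma\beta^2))\big|\leq(k+1)Q^{1/2}$. For $F=\F_{q^a}$, the proof of Proposition~\ref{prop.key} then gives
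\[
\sum_{\beta\in F^\times}\log\big(4\sin^2\theta_F(\gamma\beta^2)\big)=q^a+O_q(aq^{a/2}).
\]
Each term is $O_q(a)$ by Lemma~\ref{lemm.gap}, so we may discard the $O(q^{a/2})$ elements $\beta$ lying in proper subfields. What remains is $a\sum_{d_v=a}\log(4\sin^2\theta_v)$. The same lemma gives $\log(4\sin^2\theta_v)=O_q(d_v)$, so the orbits with $d_v<a$ contribute $O_q(q^{a/2})$ in total. With \eqref{eq.count} and \eqref{eq.spval}, this proves that
\[
\log L^\ast(\Ea,1)=\frac{q^a}{a}\,(\log a+1)+O_q(q^{a/2}).
\]
\end{rema}

\section{Application to the Brauer--Siegel ratio}\label{sec.BS}

We now deduce Theorem~\ref{itheo.BS}. Write $E=\Ea$ and $H(E)=q^{(\deg\Delta_{\min}(E))/12}$. Let $\mathcal{T}(E)$ be the product of the local Tamagawa numbers, and normalise the height pairing to take rational values. By the theorem of Pries and Ulmer \cite[Cor.~3.1.4, \S6.4, \S7.3]{PU} and the invariance of the BSD conjecture under isogeny, the group $\Sha(E)$ is finite and
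\begin{equation}\label{eq.BSD}
|\Sha(E)|\cdot\Reg(E)=H(E)\cdot L^\ast(E,1)\cdot\frac{|E(K)_{\mathrm{tors}}|^2}{q\cdot\mathcal{T}(E)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{itheo.BS}]
The discriminant of \eqref{eq.model} is $2^{12}\gamma^2\wp_a^4(\wp_a^2-16\gamma)^2$, of degree $8q^a$. That of \eqref{eq.infty} vanishes to order $4q^a$ at $\infty$. Hence $\log H(E)=q^a\log q$.

All bad reductions are multiplicative, so the Tamagawa number at a bad place is at most the valuation of the minimal discriminant. The polynomial $\wp_a(\wp_a^2-16\gamma)$ has degree $3q^a$, and it is squarefree because $\wp_a'=-1$. It has at most $2q^{a/2}$ irreducible factors of degree $\leq a/2$, and at most $6q^a/a$ others. Therefore $1\leq\mathcal{T}(E)\leq4q^a\cdot4^{8q^a/a}$, and $\log\mathcal{T}(E)\ll q^a/a$.

Finally, $|E(K)_{\mathrm{tors}}|=O_q(1)$ by \cite[Lect.~1, Prop.~7.1]{UlmPC}. Taking logarithms in \eqref{eq.BSD} and inserting \eqref{eq.final}, we find
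\[
\log\big(|\Sha(E)|\cdot\Reg(E)\big)=q^a\log q+\frac{q^a}{a}\big(\log a+O_q(1)\big).
\]
It remains to divide by $\log H(E)$.
\end{proof}

\begin{thebibliography}{FLLX24}
\small

\bibitem[BIR08]{BIR}
M.~Baker, S.~Ih and R.~Rumely, A finiteness property of torsion points, \emph{Algebra Number Theory} 2 (2008), 217--248.

\bibitem[FL05]{FL}
L.~Fu and C.~Liu, Equidistribution of Gauss sums and Kloosterman sums, \emph{Math.\ Z.} 249 (2005), 269--281.

\bibitem[FLLX24]{FLLX}
L.~Fu, Y.-K.~Lau, W.-C.~W.~Li and P.~Xi, Equidistribution of Kloosterman sums over function fields, arXiv:2406.10106.

\bibitem[GdW19]{GdW}
R.~Griffon and G.~de Wit, Elliptic curves with large Tate--Shafarevich groups over $\F_q(t)$, arXiv:1907.13038.

\bibitem[Gri18a]{Gri}
R.~Griffon, Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family, arXiv:1801.08492.

\bibitem[Gri18b]{GriH}
R.~Griffon, Explicit $L$-functions and a Brauer--Siegel theorem for Hessian elliptic curves, \emph{J.~Th\'eor.\ Nombres Bordeaux} 30 (2018), 1059--1084.

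\bibitem[HP16]{HP}
M.~Hindry and A.~Pacheco, An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic, \emph{Mosc.\ Math.\ J.} 16 (2016), 45--93.

\bibitem[Kat88]{Katz}
N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann.\ of Math.\ Studies 116, Princeton Univ.\ Press, 1988.

\bibitem[LN97]{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge Univ.\ Press, 1997.

\bibitem[PU16]{PU}
R.~Pries and D.~Ulmer, Arithmetic of abelian varieties in Artin--Schreier extensions, \emph{Trans.\ Amer.\ Math.\ Soc.} 368 (2016), 8553--8595.

\bibitem[Ulm11]{UlmPC}
D.~Ulmer, Elliptic curves over function fields, in \emph{Arithmetic of $L$-functions}, IAS/Park City Math.\ Ser.\ 18, Amer.\ Math.\ Soc., 2011, 211--280.

\bibitem[Ulm19]{UlmBS}
D.~Ulmer, On the Brauer--Siegel ratio for abelian varieties over function fields, \emph{Algebra Number Theory} 13 (2019), 1069--1120.

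\end{thebibliography}

\end{document}
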